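\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The central limit problem under sublinear expectation}
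\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. This article determines all limit laws of sums of independent, uniformly small random vectors under sublinear expectation. The summands need not be identically distributed, and no moment or consistency condition is imposed. The limits are exactly the terminal laws of nonlinear additive processes. They are described by fully nonlinear partial integro-differential equations (PIDEs)
\[
\partial_tu(t,x)+\sup_{\theta\in\Theta_t}L_\theta[u(t,x+\cdot)]=0,\qquad u(1,x)=\phi(x),
\]
where $\Theta_t$ is a time-dependent set of L\'evy triplets. We also give necessary and sufficient conditions for the tightness of the sums and for the convergence of the partial sum process. Khintchine's theorem fails: a limit need not be infinitely divisible, even for symmetric $\alpha$-stable summands of uncertain scale. For affinely normalized sums of one independent sequence, the full limits are exactly the ordered products of stationary laws of nonlinear Ornstein--Uhlenbeck processes on complementary subspaces. In contrast to Urbanik's classical theorem, one factor does not suffice.

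\medskip
\textbf{MSC-classification}. 60F05, 60E07, 60G51, 60G52, 60G65

\section{Introduction}

The central limit problem asks which laws are limits of sums of many small independent terms, and when the convergence takes place. Its classical solution \cite{GK} has three levels. Triangular arrays give the infinitely divisible laws, by Khintchine's theorem, and Gnedenko's conditions decide convergence. Normalized sums of one independent sequence give the self-decomposable laws. Normalized sums of an i.i.d. sequence give the stable laws. Urbanik \cite{U} and Sharpe \cite{Sh} extended the last two results to normalization by matrices.

Peng's sublinear expectations \cite{P} describe sums in which the law of each term is only known to lie in a given set, and may be chosen from that set in view of the preceding terms. His central limit theorem shows that centered i.i.d. sums with uniformly integrable squares have $G$-normal limits. Zhang \cite{Z1} found necessary and sufficient conditions for this convergence in dimension one. For summands that are not identically distributed, sufficient conditions for limits of $G$-normal type are given in \cite{LS,So,Z2}. A semigroup approach to such theorems is developed in \cite{BK}.

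Nonlinear L\'evy processes with jumps were constructed in \cite{HP,NN,DKN}. Bayraktar and Munk \cite{BM} proved the first stable limit theorem, for $\alpha\in(1,2)$. They pointed out that the classical theory also identifies all possible limits and their domains of attraction, and they confined themselves to sufficient conditions for normal attraction. Hu, Jiang, Liang and Peng \cite{HJLP} obtained joint limits under the normalizations $n^{-1/2}$, $n^{-1}$ and $n^{-1/\alpha}$. Jiang and Liang \cite{JL}, whose paper is our starting point, reached symmetric stable limits with $\alpha\in(0,1]$, under a moment condition on the normalized sums and a consistency condition.

In these works the form of the limit is prescribed in advance. The general problem has two further difficulties. First, one must extract infinitesimal information from the convergence of the sums alone, and characteristic functions are not available. Second, convolution of sublinear laws is not commutative, so the limit may depend on the order of the summands.

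We identify the limits at all three levels. To our knowledge, they had not been identified before at the first two, and at both of these the classical answer is false.
\begin{itemize}
\item The limits of null arrays are the time-ordered exponentials of families of sets of L\'evy triplets (Theorem \ref{T2}). They need not be infinitely divisible. Gnedenko's conditions, imposed at every time, are necessary and sufficient for convergence of the partial sum process (Theorem \ref{T1}).
\item The full limits of $A_n(X_1+\dots+X_n)+b_n$ have the form $\cW_1*\dots*\cW_m$, where the $\cW_j$ are stationary Ornstein--Uhlenbeck laws on complementary subspaces (Theorem \ref{T3}). In general one cannot take $m=1$.
\item For identically distributed summands the theorems of Khintchine and Sharpe remain true (Theorem \ref{T4}).
\end{itemize}

The main step is to bound the total uncertainty in a row by applying the classical theory to every non-adaptive choice of laws. This bound supplies a clock. Over a short interval of this clock the order of the summands has a negligible effect, and the intervals can then be joined by a stability estimate.

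Several tools come from earlier work. The short-time estimate adapts the recursion in \cite{HJLP,JL}. The stability estimate uses Krylov's mollification argument \cite{K}; see also \cite{BJKL}. Our product formula is of Nisio type, as in \cite{DKN}. The use of matrix semigroups follows Urbanik and Sharpe; see \cite{JM}. The classical Ornstein--Uhlenbeck representation is due to \cite{W,JV,SY}. Time-ordered limits are also known for other noncommutative convolutions, namely on Lie groups \cite{F} and in monotone probability \cite{FHS}.

Section 2 introduces laws and generators. Section 3 states the results and gives two examples. Sections 4 and 5 contain the proofs, and the Appendix proves two auxiliary lemmas.

\section{Preliminaries on sublinear laws and their generators}

Let $(\Omega,\mathcal H,\E)$ be a sublinear expectation space. Thus $\E$ is monotone, subadditive, positively homogeneous and preserves constants. Following \cite{JL}, we require of a random vector $X$ only that $\varphi(X)\in\mathcal H$ for all $\varphi$ in the space $C_{b,Lip}$ of bounded Lipschitz functions. A sequence $X_1,X_2,\dots$ is \emph{independent} if, for all $k$ and all such $\varphi$,
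\[
\E[\varphi(X_1,\dots,X_{k+1})]=\E\big[\E[\varphi(x,X_{k+1})]_{x=(X_1,\dots,X_k)}\big].
\]

Fix $h\in C_c^\infty(\R^d;\R^d)$ with $h(x)=x$ for $|x|\le1$, and put $q(x)=|x|^2/(1+|x|^2)$. Let $\chi$ be a smooth nondecreasing function of $|x|$, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$, and put $\chi_R=\chi(\cdot/R)$. Write $\|\varphi\|_j=\sum_{i=0}^j\|D^i\varphi\|_\infty$. For a positively homogeneous functional $G$ on $C_b^3=C_b^3(\R^d)$, set
\[
\|G\|_{-j}=\sup\{|G[\varphi]|:\varphi\in C_b^3,\ \|\varphi\|_j\le1\},\qquad j=2,3.
\]

\begin{definition}
A \emph{law} is a sublinear expectation $\cP$ on $C_{b,Lip}(\R^d)$ such that $\cP[\chi_R]\to0$ as $R\to\infty$.
\end{definition}

We assume throughout that the distribution $\varphi\mapsto\E[\varphi(X)]$ of each random vector is a law. This only excludes mass at infinity. For a probability measure $P$, write $P[\varphi]=\int\varphi\,dP$, and write $P\in\cP$ if $P[\varphi]\le\cP[\varphi]$ for all $\varphi$. By the Hahn--Banach and Daniell--Stone theorems, these measures form a weakly compact convex set, and $\cP[\varphi]=\max_{P\in\cP}P[\varphi]$. Every sequence of laws is realized by an independent sequence; see \cite[Chapter 1]{P}.

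The sum of an independent pair with laws $\cP,\cQ$ has the law
\[
(\cP*\cQ)[\varphi]=\cP\big[x\mapsto\cQ[\varphi(x+\cdot)]\big].
\]
It contains the classical law of $X+Y$ whenever the law of $X$ is in $\cP$ and the conditional law of $Y$ given $X$ is in $\cQ$. Convolution is associative, and point masses commute with every law. We write $\cP\simeq\cQ$ if $\cP=\cQ*\delta_b$ for some $b$. A law is \emph{infinitely divisible} if it has a convolution root of every order.

For a matrix $A$, put $(A\cP)[\varphi]=\cP[\varphi\circ A]$. Then $A(\cP*\cQ)=A\cP*A\cQ$. The law $\cP$ is \emph{full} if $A\cP$ is a point mass only for $A=0$. The metric $\rho(\cP,\cQ)=\sup_{\|\varphi\|_1\le1}|\cP[\varphi]-\cQ[\varphi]|$ is complete, the map $(A,\cP)\mapsto A\cP$ is continuous, and
\begin{equation}\label{cont}
\rho(\cP*\cQ,\cP'*\cQ')\le\rho(\cP,\cP')+\rho(\cQ,\cQ').
\end{equation}

\begin{definition}
A \emph{generator} is a sublinear functional $G:C_b^3\to\R$ such that $G[\varphi]\le0$ whenever $\varphi\le\varphi(0)$, and $G[\chi_R]\to0$ as $R\to\infty$. A family of generators is \emph{tight} if it is bounded in $\|\cdot\|_{-2}$ and $G[\chi_R]\to0$ uniformly over the family.
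\end{definition}

Sums of generators are generators, and so is $(AG)[\varphi]=G[\varphi\circ A]$. Each law $\cP$ gives a generator $\Delta\cP=\cP-\delta_0$. A family of laws is called tight if these generators are tight. Each L\'evy triplet $\theta=(b,\Sigma,F)$ gives the linear generator
\[
L_\theta[\varphi]=\langle b,D\varphi(0)\rangle+\tfrac12\tr(\Sigma D^2\varphi(0))+\int\big(\varphi(z)-\varphi(0)-\langle h(z),D\varphi(0)\rangle\big)F(dz).
\]
We write $\mu_\theta$ for the classical infinitely divisible law with triplet $\theta$, and $D_b=L_{(b,0,0)}$ for a pure drift. Define
\[
\beta(G)=(G[h_i])_{i\le d},\qquad\kappa(G)=G[q]+\sum_{i=1}^d\big(G[h_i]+G[-h_i]\big),\qquad G^\circ=G-D_{\beta(G)}.
\]
These three quantities are additive in $G$. Moreover $\kappa(G^\circ)=\kappa(G)\ge0$ and $\beta(G^\circ)=0$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{gen}
\emph{(i)} Every generator satisfies $\|G^\circ\|_{-2}\le C\kappa(G)$ and
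\begin{equation}\label{loc}
|G[\varphi]-G[\psi]|\le\|G\|_{-2}\|(1-\chi_R)(\varphi-\psi)\|_2+\|\varphi-\psi\|_\infty G[\chi_R].
\end{equation}
\emph{(ii)} The generators are exactly the functionals $G=\sup_{\theta\in\Theta}L_\theta$, where $\Theta\neq\emptyset$ and
\[
\sup_{\Theta}\Big(|b|+\tr\Sigma+\int q\,dF\Big)<\infty,\qquad\lim_{R\to\infty}\sup_\Theta F(|z|>R)=0.
\]
One may take $\Theta=\Theta(G):=\{\theta:L_\theta\le G\}$.

\noindent\emph{(iii)} The generators form a complete metric space under $\|\cdot\|_{-3}$. A sequence converges in this space if and only if it converges pointwise to a generator. A family is relatively compact if and only if it is tight.
\end{lemma}

Estimate (\ref{stab}) below gives $\|\cP-\cQ\|_{-3}\le\rho(\cP,\cQ)\le C\|\cP-\cQ\|_{-3}^{1/3}$. Hence convergence of laws in $\rho$ is convergence in distribution, and a family of laws is relatively compact if and only if it is tight.

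\begin{lemma}\label{fac}
\emph{(i)} If $(\cP_n*\cQ_n)$ and one of $(\cP_n)$, $(\cQ_n)$ are tight, so is the other.

\noindent\emph{(ii)} If $\cP*\cQ$ is a point mass, so are $\cP$ and $\cQ$.

\noindent\emph{(iii)} If $\ell_n\to\infty$ and $(\cQ_n^{*\ell_n})$ is tight, then $\cQ_n\to\delta_0$.

\noindent\emph{(iv)} If $\cP*\cQ=\cP$, then $\cQ=\delta_0$. If $\cP_n$ and $\cP_n*\delta_{b_n}$ converge, so does $b_n$.

\noindent\emph{(v)} If $\cP_n$ tends to a full law and $(A_n\cP_n*\cQ_n)$ is tight, then $(A_n)$ is bounded.
\end{lemma}

\begin{definition}
A \emph{nonlinear additive process} is a family of laws $(\cR_{s,t})_{0\le s\le t\le1}$ such that $\cR_{r,s}*\cR_{s,t}=\cR_{r,t}$ and $\cR_{s,t}\to\delta_0$ uniformly as $t-s\to0$.

A \emph{characteristic} is a family $\bG=(G_t)_{t\in[0,1]}$ such that $G_0=0$, the difference $G_{s,t}:=G_t-G_s$ is a generator for $s\le t$, and $t\mapsto G_t[\varphi]$ is continuous for every $\varphi\in C_b^3$.

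A \emph{field} is a family $(g_t)_{t\in[0,1]}$ of generators, bounded in $\|\cdot\|_{-2}$, such that every $t\mapsto g_t[\varphi]$ is measurable. Its characteristic is $G_t=\int_0^tg_r\,dr$.
\end{definition}

We thus identify a process with independent increments with the laws of its increments. These laws determine its finite-dimensional distributions.

\section{Main results}

For each $n$, let $X_{n1},\dots,X_{nm_n}$ be independent, with laws $\cP_{nk}$. The only assumption is that they form a \emph{null array}:
\[
\lim_{n\to\infty}\max_k\E[|X_{nk}|\wedge1]=0.
\]
A \emph{time scale} is a sequence of nondecreasing maps $k_n:[0,1]\to\{0,\dots,m_n\}$ with $k_n(0)=0$ and $k_n(1)=m_n$. Let $\cS_n(s,t)$ be the law of $\sum_{k_n(s)<k\le k_n(t)}X_{nk}$. For a law $\cP$, put $a=(\cP[h_i])_{i\le d}$ and define the generator
\[
\Gamma(\cP)[\varphi]=\langle a,D\varphi(0)\rangle+\cP[\varphi(\cdot-a)]-\varphi(0).
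\]
Set $\Gamma_n(t)=\sum_{k\le k_n(t)}\Gamma(\cP_{nk})$. The row sum $\cS_n=\cS_n(0,1)$ and the generator $\Gamma_n=\Gamma_n(1)$ do not depend on the time scale.

Finally, for a generator $G$, put $\cN(G)[\varphi]=\sup_{\theta\in\Theta(G)}\mu_\theta[\varphi]$. This is a law, because the bounds in Lemma \ref{gen}(ii) make the measures $\mu_\theta$ tight.

\subsection{Limit theorems for null arrays}

\begin{theorem}\label{T1}
\emph{(i)} For every characteristic $\bG$, the limit
\begin{equation}\label{prod}
\Exp(\bG)_{s,t}=\lim_{n\to\infty}\ \mathop{*}_{ns<k\le nt}\cN(G_{(k-1)/n,k/n})
\end{equation}
exists, with the factors taken in increasing order of $k$. The map $\Exp$ is a bijection from characteristics onto nonlinear additive processes. Its inverse is given by
\begin{equation}\label{inv}
G_t=\lim_{n\to\infty}\sum_{k\le nt}\Gamma(\cR_{(k-1)/n,k/n}).
\end{equation}
\emph{(ii)} For every null array, time scale and characteristic $\bG$,
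\[
\cS_n(s,t)\to\Exp(\bG)_{s,t}\ \text{ for all }s\le t\quad\Longleftrightarrow\quad\Gamma_n(t)\to G_t\ \text{ for all }t.
\]
\end{theorem}

We call $\Exp(\bG)_{0,1}$ the \emph{terminal law} of $\bG$, or of the field that defines $\bG$. The terminal law of the constant field $g_t=G$ is denoted by $e^G$.

A field with uncertainty sets $\Theta_t=\Theta(g_t)$ and a function $\phi\in C_{b,Lip}$ define the PIDE
\begin{equation}\label{pide}
\partial_tu(t,x)+\sup_{\theta\in\Theta_t}L_\theta[u(t,x+\cdot)]=0,\qquad u(1,x)=\phi(x).
\end{equation}
This equation may be degenerate and is only measurable in time, so we use Perron's definition. A \emph{regular supersolution} is a function $v\in C([0,1];C_b^3)$ with $v(1,\cdot)\ge\phi$ and
\begin{equation}\label{super}
v(s,x)\ge v(t,x)+\int_s^tg_r[v(r,x+\cdot)]\,dr\qquad(s\le t,\ x\in\R^d).
\end{equation}
The \emph{Perron solution} $u^\phi$ is the pointwise infimum of the regular supersolutions.

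\begin{theorem}\label{T2}
\emph{(i)} For a null array, the following are equivalent: $(\cS_n)$ is tight; $(\Gamma_n)$ is tight; the set of all classical convolutions $P_{n1}*\dots*P_{nm_n}$ with $P_{nk}\in\cP_{nk}$ is tight.

\noindent\emph{(ii)} For a law $\cR$, the following are equivalent.
\begin{description}
\item[(a)] $\cR$ is the limit of the row sums of a null array.
\item[(b)] $\cR=\cR_{0,1}$ for a nonlinear additive process.
\item[(c)] $\cR$ is the terminal law of a field.
\item[(d)] $\cR$ is a limit of finite convolutions of infinitely divisible laws.
\end{description}
\emph{(iii)} For a field with characteristic $\bG$, we have $\Exp(\bG)_{t,1}[\phi(x+\cdot)]=u^\phi(t,x)$. Hence the limit laws in \emph{(ii)} are exactly the functionals $\phi\mapsto u^\phi(0,0)$.
\end{theorem}

\subsection{Limit theorems for normalized sums}

For a matrix $B$, a generator $G$ and $T\ge0$, let $\cO_T=\cO_T(B,G)$ be the terminal law of the field
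\[
g_r[\varphi]=T\,G[\varphi\circ e^{-T(1-r)B}].
\]
We interpret it as the law at time $T$ of the Ornstein--Uhlenbeck process $dX=-BX\,dt+dY$, $X_0=0$, driven by the nonlinear L\'evy process with generator $G$; see Lemma \ref{cher}.

Call $B$ \emph{admissible} if all its eigenvalues have positive real part. For such $B$, a law $\cW$ is \emph{$B$-self-decomposable} if for every $t>0$ there is a law $\cQ_t$ with $\cW=e^{-tB}\cW*\cQ_t$. Below, $S_n=X_1+\dots+X_n$ and the matrices $A_n$ are invertible.

\begin{theorem}\label{T3}
\emph{(i)} Let $B$ be admissible. The limit $\cO_\infty(B,G)=\lim_{T\to\infty}\cO_T(B,G)$ exists if and only if
\begin{equation}\label{log}
\int_1^\infty\sup_{(b,\Sigma,F)\in\Theta(G)}F(|z|>R)\,\frac{dR}{R}<\infty.
\end{equation}
These limits are exactly the $B$-self-decomposable laws.

\noindent\emph{(ii)} For a full law $\cR$, the following are equivalent.
\begin{description}
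\item[(a)] $A_nS_n+b_n$ converges in distribution to $\cR$ for some independent sequence and some $A_n,b_n$ such that $(A_nX_k)_{k\le n}$ is a null array.
\item[(b)] There is a decomposition $\R^d=W_1\oplus\dots\oplus W_m$ such that
\[
\cR=\cW_1*\dots*\cW_m,
\]
where $\cW_j$ is a $B_j$-self-decomposable law on $W_j$ for some admissible $B_j$.
\end{description}
The $A_n$ can be taken to be positive scalars if and only if $\cR$ is $I$-self-decomposable.
\end{theorem}

\begin{theorem}\label{T4}
\emph{(i)} For a law $\cR$, the following are equivalent: $\cR=\lim\cQ_n^{*\ell_n}$ for some laws $\cQ_n$ and some $\ell_n\to\infty$; $\cR$ is infinitely divisible; $\cR=e^G$ for a generator $G$.

\noindent\emph{(ii)} A full law $\cR$ is a limit of $A_nS_n+b_n$ for an i.i.d. sequence if and only if $\cR=e^G$ for a generator such that, for some matrix $B$ and vectors $c_t$,
\begin{equation}\label{cov}
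G[\varphi\circ t^B]=t\,G[\varphi]+D_{c_t}[\varphi]\qquad(t>0,\ \varphi\in C_b^3).
\end{equation}
Such a generator is determined by $\cR$. Moreover, $A_nS_n+b_n$ converges in distribution to $\cR$ if and only if
\begin{equation}\label{doa}
n\big(\E[\varphi(A_nX_1+b_n/n)]-\varphi(0)\big)\to G[\varphi]\qquad(\varphi\in C_b^3).
\end{equation}
\end{theorem}

\subsection{Discussion on the conditions}

For classical laws, $\Gamma_n$ is the generator of Gnedenko's accompanying law, and the terminal law depends only on $G_1$. The first example below shows that $G_1$ no longer suffices under sublinear expectation. This is why Theorem \ref{T1}(ii) involves all times. For the row sums alone, Theorem \ref{T2} decides tightness and Proposition \ref{rows} computes all limit points. We do not determine when two different characteristics have the same terminal law, and we make no claim about convergence in path space.

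The consistency condition of \cite{JL}, taken only at $x=0$ and $s=1/n$, is (\ref{doa}) with $A_n=n^{-1/\alpha}$ and $b_n=0$. So the convergence proved there holds without the $\delta$-moment condition. The normalization of \cite{HJLP} corresponds to $B=\operatorname{diag}(\frac12I,I,\frac1\alpha I)$.

\subsection{Two examples}

\textbf{A limit that is not infinitely divisible.} Let $d=1$ and $\alpha\in(0,1]$. Let $Y$ be the classical symmetric stable process with $E[e^{i\xi Y_t}]=e^{-t|\xi|^\alpha}$, generator $L$ and marginal laws $\mu_t$. Let row $n$ consist of $n$ terms with the law $\varphi\mapsto\max(\mu_{1/(2n)}[\varphi],\mu_{1/n}[\varphi])$, followed by $n$ terms with the law $\mu_{1/n}$. By Lemma \ref{cher}, the row sums converge to
\[
\cR=e^G*\mu_1,\qquad G=\max(L/2,L).
\]
If the two kinds of terms alternate instead, (\ref{block}) and the same lemma give the infinitely divisible limit $e^{G+L}$. We show that $\cR$ does not even have a square root. In particular, the two limits differ.

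By backward induction, $\cS_n[\varphi]=E[\varphi(Y_\tau)]$ for some stopping time $\tau$ with values in $[3/2,2]$. Thus $\cR[\varphi]\le\sup_\tau E[\varphi(Y_\tau)]$ over such times. Also $\mu_{3/2},\mu_2\in\cR$. Put $\psi_R=R^\alpha\chi_R/L[\chi]$ and $w(x)=L[\chi(x+\cdot)]/L[\chi]$. Dynkin's formula gives
\[
E[\psi_R(Y_\tau)]=E\int_0^\tau w(Y_r/R)\,dr=E[\tau]+o(1)
\]
as $R\to\infty$, uniformly in $\tau$. Hence $\cR[\psi_R]\to2$. For $\varphi\in C_b^3$, the same formula gives $E[\varphi(Y_\tau)]\le\mu_2[\varphi]+c(2-E[\tau])$ with $c=c(\varphi)$. So $\cR[\varphi+c\psi_R]\le\mu_2[\varphi]+2c+o(1)$, and therefore
\begin{equation}\label{ext}
P_R\in\cR,\quad P_R[\psi_R]\to2\quad\Longrightarrow\quad P_R\to\mu_2.
\end{equation}

Suppose that $\cR=\cQ*\cQ$, and fix $p\in(2\alpha/3,\alpha)$. The $p$-th absolute moments are bounded on $\cR$. They are then bounded on $\cQ$, as one sees by convolving with one fixed member of $\cQ$ and using $|x+y|^p\ge|y|^p-|x|^p$. Hence $\|\Delta(R^{-1}\cQ)\|_{-2}\le CR^{-p}$, where $R^{-1}\cQ$ is the image under $x\mapsto x/R$. Choose $Q_R\in\cQ$ with $Q_R[\chi_R]=\cQ[\chi_R]$. Two applications of (\ref{block}) give
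\[
(Q_R*Q_R)[\chi_R]=2\cQ[\chi_R]+O(R^{-3p/2})=\cR[\chi_R]+o(R^{-\alpha}).
\]
By (\ref{ext}), a limit point $Q\in\cQ$ of $(Q_R)$ satisfies $Q*Q=\mu_2$. Thus $\mu_1\in\cQ$. The same argument with $-\psi_R$ and $\mu_{3/2}$ gives $\mu_{3/4}\in\cQ$.

Now draw $X$ from $\mu_1$. Add a term with law $\mu_{3/4}$ if $X>0$, and with law $\mu_1$ otherwise. The law of the sum belongs to $\cQ*\cQ$, and its characteristic function is
\[
f(\xi)e^{-3|\xi|^\alpha/4}+\overline{f(\xi)}e^{-|\xi|^\alpha},\qquad f(\xi)=\int_0^\infty e^{i\xi x}p_1(x)\,dx\sim\frac{ip_1(0)}{\xi}\quad(\xi\to\infty),
\]
where $p_1$ is the density of $\mu_1$. Its modulus exceeds $e^{-|\xi|^\alpha}$ for large $\xi$. This is impossible, since $(e^G*\mu_1)[\cos(\xi\cdot+c)]\le e^{-|\xi|^\alpha}$ for every $c$.

\medskip\noindent
\textbf{A limit that needs two factors.} Let $d=2$ and let $N$ be standard normal. Put $\cW_1[\varphi]=\max_{|u|\le1}\varphi(u,0)$ and $\cW_2[\varphi]=E[\varphi(0,N)]$. Each is $I$-self-decomposable on its coordinate axis. Hence the full law $\cR=\cW_1*\cW_2$ is a limit as in Theorem \ref{T3}(ii). Its members are the products of a measure on $[-1,1]$ with the standard normal law. We show that $\cR$ is not $B$-self-decomposable for any admissible $B$.

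Suppose that $\cR=A\cR*\cQ$ with $A$ invertible. The first coordinate is bounded under $\cR$, so $A_{12}=0$. Thus $A_{22}\ne0$ and $A_{11}$ is an eigenvalue of $A$. Take $Q,Q'\in\cQ$, and let $m(Q)$ be the mean of the first coordinate under $Q$. Add to $(0,A_{22}N)$ a term with law $Q$ if $N>0$, and with law $Q'$ otherwise. The resulting law is in $\cR$, so the product of its coordinates has mean zero:
\[
A_{22}E[N^+]\big(m(Q)-m(Q')\big)+\tfrac12\big(Q[x_1x_2]+Q'[x_1x_2]\big)=0.
\]
The case $Q=Q'$ shows that the last term always vanishes. Hence $m$ is constant on $\cQ$. The means of the first coordinate under $A\cR*\cQ$ therefore fill an interval of length $2|A_{11}|$. It follows that $|A_{11}|=1$, so $A$ cannot be $e^{-B}$ with $B$ admissible.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{Outline of the proof}

\textbf{(i)} Section \ref{s:est} shows that a short convolution is close to the sum of its generators, and that errors measured on smooth functions can be added along a convolution.

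\textbf{(ii)} Section \ref{s:con} uses these estimates to construct $\Exp$, to prove that it is injective, and to prove sufficiency in Theorem \ref{T1}(ii).

\textbf{(iii)} Section \ref{s:comp} derives compactness of the generators from tightness of the sums. This gives necessity and surjectivity in Section \ref{s:lk}.

\textbf{(iv)} Section \ref{s:pide} differentiates the characteristic and identifies the solution of the PIDE.

Constants $C$ in this section depend only on $d$ and $h$.

\subsection{Estimates for convolutions}\label{s:est}

\begin{lemma}\label{est}
Let $\cS=\cP_1*\dots*\cP_m$ and $\sigma=\sum_k\|\Delta\cP_k\|_{-2}$. Then
\begin{gather}
\|\Delta\cS\|_{-2}\le\sigma,\qquad\Big\|\Delta\cS-\sum_k\Delta\cP_k\Big\|_{-3}\le C\sigma^{3/2},\label{block}\\
\rho(\cS,\cQ_1*\dots*\cQ_m)\le C\Big(\sum_k\|\cP_k-\cQ_k\|_{-3}\Big)^{1/3}\label{stab}
\end{gather}
for all laws $\cQ_k$. For every generator $G$, law $\cP$ and $|b|\le1$,
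\begin{gather}
\|\Delta\cN(G)\|_{-2}\le\|G\|_{-2},\qquad\|\Delta\cN(G)-G\|_{-3}\le C\|G\|_{-2}^{3/2},\label{nisio}\\
\|\Gamma(\cP*\delta_b)-D_b-\Delta\cP\|_{-3}\le C\|\Delta\cP\|_{-2}^2.\label{cent}
\end{gather}
\end{lemma}

\begin{proof}
Put $\sigma_k=\|\Delta\cP_k\|_{-2}$ and $\cS^k=\cP_1*\dots*\cP_k$. For $\varphi\in C_b^3$, let $w_k(x)=\Delta\cP_k[\varphi(x+\cdot)]$. Then $\cS^k[\varphi]=\cS^{k-1}[\varphi+w_k]$, and sublinearity gives
\[
|w_k|\le\sigma_k\|\varphi\|_2,\qquad|w_k(x)-w_k(0)|\le2\sigma_k\|\varphi\|_3(|x|\wedge1).
\]
The first bound yields $\|\Delta\cS^k\|_{-2}\le\sigma$, so $\cS^k[|x|\wedge1]\le(2\cS^k[q])^{1/2}\le C\sqrt\sigma$. The second then yields
\[
|\cS^k[\varphi]-\cS^{k-1}[\varphi]-w_k(0)|\le C\sigma_k\sqrt\sigma\,\|\varphi\|_3.
\]
Summing over $k$ proves (\ref{block}).

For (\ref{nisio}), let $Y$ be the L\'evy process with triplet $\theta\in\Theta(G)$, and put $w(x)=L_\theta[\varphi(x+\cdot)]$. Then $w$ satisfies the two bounds above with $\|G\|_{-2}$ in place of $\sigma_k$. Use them in the same way in Dynkin's formula $E[\varphi(Y_t)]=\varphi(0)+\int_0^tE[w(Y_r)]\,dr$, and take the supremum over $\theta$.

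For (\ref{stab}), let $\|\varphi\|_1\le1$, $u_m=\varphi$ and $u_{k-1}(x)=\cP_k[u_k(x+\cdot)]$. Then $\|u_k\|_1\le1$. Let $v_k$ be the convolution of $u_k$ with a standard mollifier of radius $\varepsilon\le1$. We have $|v_k-u_k|\le\varepsilon$ and $\|v_k\|_3\le C\varepsilon^{-2}$. By Fubini's theorem, $P[v_k(x+\cdot)]\le v_{k-1}(x)$ for each $P\in\cP_k$. Hence
\[
\cQ_k[v_k(x+\cdot)]\le v_{k-1}(x)+C\varepsilon^{-2}\|\cP_k-\cQ_k\|_{-3}.
\]
Writing $\eta$ for the sum in (\ref{stab}) and iterating, we get
\[
(\cQ_1*\dots*\cQ_m)[\varphi]\le\cS[\varphi]+2\varepsilon+C\varepsilon^{-2}\eta.
\]
We may assume $0<\eta\le1$. Take $\varepsilon=\eta^{1/3}$, and then exchange the two convolutions.

For (\ref{cent}), let $a$ be the centering vector of $\cP*\delta_b$ and put $z=b-a$. Since $h(b)=b$, we have $|z|\le C\|\Delta\cP\|_{-2}$. Now
\[
\Gamma(\cP*\delta_b)[\varphi]=D_a[\varphi]+\varphi(z)-\varphi(0)+\Delta\cP[\varphi(z+\cdot)].
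\]
This differs from $D_b[\varphi]+\Delta\cP[\varphi]$ by at most $C(|z|^2+|z|\,\|\Delta\cP\|_{-2})\|\varphi\|_3$.
\end{proof}

For a null array, put
\[
a_{nk}=(\cP_{nk}[h_i])_{i\le d},\qquad\cP'_{nk}=\cP_{nk}*\delta_{-a_{nk}},\qquad\kappa_{nk}=\kappa(\Delta\cP'_{nk}).
\]
Let $a_n(t)$ and $\kappa_n(t)$ be the sums of $a_{nk}$ and $\kappa_{nk}$ over $k\le k_n(t)$. Let $\cS_n'(s,t)$ be the convolution of the $\cP'_{nk}$ over $k_n(s)<k\le k_n(t)$. Then
\[
\kappa_n(t)=\kappa(\Gamma_n(t)),\qquad\cS_n(s,t)=\cS_n'(s,t)*\delta_{a_n(t)-a_n(s)}.
\]
Both $a_{nk}$ and $\kappa_{nk}$ tend to zero uniformly in $k$. We discard finitely many rows so that $|a_{nk}|\le1/4$. For $|a|\le1/4$ we have
\begin{equation}\label{hshift}
|h(x-a)-h(x)+a|\le C|a|\,q(x-a),
\end{equation}
because the left side vanishes for $|x|\le3/4$. It follows that $|\beta(\Delta\cP'_{nk})|\le C|a_{nk}|\kappa_{nk}$. By Lemma \ref{gen}(i),
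\begin{equation}\label{small}
\begin{gathered}
\|\Delta\cP'_{nk}\|_{-2}\le C\kappa_{nk},\\
\|\Delta\cP'_{nk}-\Gamma(\cP_{nk})^\circ\|_{-2}+|\beta(\Gamma(\cP_{nk}))-a_{nk}|\le C|a_{nk}|\kappa_{nk}.
\end{gathered}
\end{equation}
If $\kappa_n(1)$ is bounded, the errors in the second line have sum $o(1)$ over row $n$.

\subsection{The construction of the nonlinear additive process}\label{s:con}

\begin{proposition}\label{constr}
Let $\bH$ be a characteristic, and suppose that a null array satisfies $\Gamma_n(t)^\circ\to H_t$ for all $t$. Then $\cS_n'(s,t)$ converges to a law $\cE_{s,t}$ that depends only on $\bH,s,t$, and
\begin{equation}\label{star}
\|\Delta\cE_{s,t}\|_{-2}\le C\kappa(H_{s,t}),\qquad\|\Delta\cE_{s,t}-H_{s,t}\|_{-3}\le C\kappa(H_{s,t})^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{small}) and (\ref{block}),
\begin{equation}\label{pre}
\begin{gathered}
\limsup_n\|\Delta\cS_n'(s,t)\|_{-2}\le C\kappa(H_{s,t}),\\
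\limsup_n\|\Delta\cS_n'(s,t)-H_{s,t}\|_{-3}\le C\kappa(H_{s,t})^{3/2}.
\end{gathered}
\end{equation}
Divide $[s,t]$ into finitely many intervals $[t_{i-1},t_i]$ with $\kappa(H_{t_{i-1},t_i})\le\varepsilon$. Apply (\ref{pre}) on each of them, and then apply (\ref{stab}). As $\kappa$ is additive,
\[
\limsup_{n,n'\to\infty}\rho\big(\cS_n'(s,t),\cS_{n'}'(s,t)\big)\le C\big(\varepsilon^{1/2}\kappa(H_{s,t})\big)^{1/3}.
\]
So the sequence is Cauchy, and (\ref{star}) follows from (\ref{pre}). Two arrays satisfying the hypothesis can be interlaced into one, so their limits agree.
\end{proof}

\begin{lemma}\label{disc}
Let $\bG$ be a characteristic and $H_t=G_t^\circ$. Let $\cE_{s,t}$ be any laws satisfying \emph{(\ref{star})}, and put $\tilde\cE_{s,t}=\cE_{s,t}*\delta_{\beta(G_{s,t})}$. Then $(\tilde\cE_{(k-1)/n,k/n})_{k\le n}$ is a null array. With $k_n(t)=\lfloor nt\rfloor$, it satisfies $\Gamma_n(t)\to G_t$ for all $t$.
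\end{lemma}

\begin{proof}
The functions $\kappa(G_t)$ and $\beta(G_t)$ are uniformly continuous, so the array is null. For small $t-s$, (\ref{cent}) and (\ref{star}) give $\|\Gamma(\tilde\cE_{s,t})-G_{s,t}\|_{-3}\le C\kappa(G_{s,t})^{3/2}$. The sum of these errors over row $n$ tends to zero.
\end{proof}

Let $\bG$ be a characteristic. By (\ref{nisio}) and Lemma \ref{gen}(i), the laws $\cN(G^\circ_{s,t})$ satisfy (\ref{star}). Also $\cN(G)=\cN(G^\circ)*\delta_{\beta(G)}$ for every generator $G$. So Lemma \ref{disc} shows that the array in (\ref{prod}) satisfies $\Gamma_n(t)\to G_t$.

For any null array with $\Gamma_n(t)\to G_t$, (\ref{small}) gives $a_n(t)\to\beta(G_t)$. With $\cE_{s,t}$ from Proposition \ref{constr}, we obtain
\begin{equation}\label{def}
\cS_n(s,t)\to\cE_{s,t}*\delta_{\beta(G_{s,t})}=\Exp(\bG)_{s,t}.
\end{equation}
This proves the existence of (\ref{prod}) and sufficiency in Theorem \ref{T1}(ii). By (\ref{cont}) and (\ref{star}), $\Exp(\bG)$ is a nonlinear additive process. Lemma \ref{disc}, applied to the limit laws $\cE_{s,t}$ themselves, gives (\ref{inv}). In particular, $\Exp$ is injective.

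We record one more estimate. Applying (\ref{block}) to the two factors in (\ref{def}), and using (\ref{star}) and Taylor's formula, gives
\begin{equation}\label{first}
\|\Delta\Exp(\bG)_{s,t}-G_{s,t}\|_{-3}\le C\|G_{s,t}\|_{-2}^{3/2}\qquad\text{if }\|G_{s,t}\|_{-2}\le1.
\end{equation}
In particular, $m\Delta e^{G/m}\to G$ for every generator $G$.

\subsection{Compactness of the generators}\label{s:comp}

We use the following part of the classical convergence theorem \cite[Theorem VII.2.35]{JS}. Let $(P_{nk})$ be a null array of probability measures whose row convolutions converge weakly. Then $\sum_kP_{nk}[h_i]$ and $\sum_k\operatorname{Var}_{P_{nk}}(h_i)$ converge. Moreover, there is a L\'evy measure $F$ such that $\sum_kP_{nk}[f]\to\int f\,dF$ for every bounded continuous $f$ vanishing near $0$.

If the row convolutions are only tight, passing to subsequences shows that
\begin{equation}\label{class}
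\begin{gathered}
\sum_kP_{nk}[h_i],\quad\sum_k\operatorname{Var}_{P_{nk}}(h_i),\quad\sum_kP_{nk}[\chi]\quad\text{are bounded in }n,\\
\lim_{R\to\infty}\sup_n\sum_kP_{nk}[\chi_R]=0.
\end{gathered}
\end{equation}

\begin{proposition}\label{apr}
Suppose that the classical convolutions in Theorem \ref{T2}(i) are tight, as they are when $(\cS_n)$ is tight. Then $(\Gamma_n)$ is tight.
\end{proposition}

\begin{proof}
We may apply (\ref{class}) to every choice of $P_{nk}\in\cP_{nk}$. First choose the measures to maximize $P[h_i]$, and then to maximize $P[-h_i]$. This shows that $a_n(1)$ and $\sum_kd_{nk}$ are bounded, where
\[
d_{nk}=\sum_i\big(\cP_{nk}[h_i]+\cP_{nk}[-h_i]\big)\ge0.
\]
Every $P\in\cP_{nk}$ satisfies $|P[h]-a_{nk}|\le d_{nk}$.

Next choose $P_{nk}$ to maximize $P[q(\cdot-a_{nk})]$. Since $q(x-a)\le|h(x)-a|^2+\chi(x)$,
\[
\cP'_{nk}[q]\le\sum_i\operatorname{Var}_{P_{nk}}(h_i)+d_{nk}^2+P_{nk}[\chi].
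\]
By (\ref{hshift}), $\kappa_{nk}\le d_{nk}+C\cP'_{nk}[q]$. Thus $\kappa_n(1)$ is bounded. By (\ref{small}), so is $\|\Gamma_n\|_{-2}$.

If $(\Gamma_n)$ were not tight, there would now be $n_j\uparrow\infty$, $R_j\to\infty$ and $c>0$ with $\Gamma_{n_j}[\chi_{R_j}]\ge c$. For large $j$ we have $\chi_{R_j}(\cdot-a_{n_jk})\le\chi_{R_j/4}$. Choosing the measures in row $n_j$ to maximize $P[\chi_{R_j/4}]$ contradicts (\ref{class}).
\end{proof}

\begin{lemma}\label{helly}
Let $(\Gamma_n)$ be tight, and fix a time scale. Along a subsequence, $\Gamma_n(t)^\circ$ converges to a generator $H_t$ for every $t$. The differences $H_t-H_s$, $s\le t$, are generators.
\end{lemma}

\begin{proof}
For $s\le t$ we have
\[
\|\Gamma_n(t)^\circ-\Gamma_n(s)^\circ\|_{-2}\le C(\kappa_n(t)-\kappa_n(s)),\qquad\Gamma_n(t)^\circ[\chi_R]\le\Gamma_n[\chi_R].
\]
So each sequence $(\Gamma_n(t)^\circ)_n$ is tight. By Helly's theorem, we may assume that $\kappa_n$ converges pointwise to a nondecreasing function $\bar\kappa$. By a diagonal argument, we may assume that $\Gamma_n(t)^\circ$ converges at all rational $t$ and at all discontinuities of $\bar\kappa$. At any other $t$, the first inequality shows that the sequence is Cauchy. Lemma \ref{gen}(iii) completes the proof.
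\end{proof}

\begin{proposition}\label{rows}
Let $(\Gamma_n)$ be tight, and use the time scale
\[
k_n(t)=\max\Big\{k\le m_n:\sum_{j\le k}\kappa_{nj}\le t\,\kappa(\Gamma_n)\Big\}\qquad(t>0).
\]
Every subsequence has a further subsequence along which $\Gamma_n(t)^\circ\to H_t$ for all $t$ and $a_n(1)\to b$. Then $G_t=H_t+tD_b$ is a characteristic that is Lipschitz in $t$ for $\|\cdot\|_{-2}$, and $\cS_n\to\Exp(\bG)_{0,1}$. If this limit is a point mass, then $\kappa(\Gamma_n)\to0$ along the subsequence.
\end{proposition}

\begin{proof}
The subsequence exists by Lemma \ref{helly} and (\ref{small}). Since
\[
|\kappa_n(t)-t\kappa(\Gamma_n)|\le\max_k\kappa_{nk}\to0,
\]
we have $\kappa(H_t)=t\kappa(H_1)$. So $\bG$ is Lipschitz by Lemma \ref{gen}(i). Proposition \ref{constr} and (\ref{def}) give $\cS_n\to\Exp(\bH)_{0,1}*\delta_b=\Exp(\bG)_{0,1}$.

If the limit is a point mass, then every $\Exp(\bG)_{s,t}$ is a point mass by Lemma \ref{fac}(ii). Since $\Gamma(\delta_c)=D_c$ for $|c|\le1$, (\ref{inv}) gives $\kappa(G_1)=0$.
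\end{proof}

Propositions \ref{apr} and \ref{rows} prove Theorem \ref{T2}(i).

\subsection{L\'evy--Khintchine representation of nonlinear additive processes}\label{s:lk}

Let $(\cR_{s,t})$ be a nonlinear additive process, and let a null array with a time scale satisfy $\cS_n(s,t)\to\cR_{s,t}$ for all $s\le t$. We show that every subsequence has a further subsequence along which $\Gamma_n(t)\to G_t$ for all $t$, where $\bG$ is a characteristic and $\Exp(\bG)=(\cR_{s,t})$.

By Proposition \ref{apr} and Lemma \ref{helly}, we may assume that $\Gamma_n(t)^\circ\to H_t$ for all $t$. Suppose that $t\mapsto\kappa(H_t)$ is discontinuous. Then there are $s_j<t_j$ and $c>0$ with $t_j-s_j\to0$ and $\kappa(H_{t_j}-H_{s_j})>c$. Choose $n_j\uparrow\infty$ so that
\[
\rho(\cS_{n_j}(s_j,t_j),\cR_{s_j,t_j})\le1/j,\qquad\kappa_{n_j}(t_j)-\kappa_{n_j}(s_j)>c.
\]
The terms of these partial sums form a null array whose row sums tend to $\delta_0$. This contradicts Proposition \ref{apr} and the last assertion of Proposition \ref{rows}. Hence $\kappa(H_t)$ is continuous, and $\bH$ is a characteristic by Lemma \ref{gen}(i).

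Proposition \ref{constr} now gives $\cS_n'(s,t)\to\Exp(\bH)_{s,t}$. By Lemma \ref{fac}(iv), $a_n(t)$ has a limit $b(t)$, and
\[
\cR_{s,t}=\Exp(\bH)_{s,t}*\delta_{b(t)-b(s)}.
\]
Both processes tend to $\delta_0$ as $t-s\to0$, so $b$ is continuous. By (\ref{small}) and (\ref{def}), $G_t=H_t+D_{b(t)}$ has the required properties.

Applying this to the array $\cP_{nk}=\cR_{(k-1)/n,k/n}$ with $k_n(t)=\lfloor nt\rfloor$ shows that $\Exp$ is surjective. For a general array, injectivity shows that all the subsequential limits $\bG$ coincide. This proves necessity in Theorem \ref{T1}(ii), and completes the proof of Theorem \ref{T1}.

\subsection{Connection to PIDE}\label{s:pide}

\begin{lemma}\label{field}
A characteristic with $\|G_{s,t}\|_{-2}\le M(t-s)$ is the characteristic of a field.
\end{lemma}

\begin{proof}
Take a countable set of test functions consisting of the $\chi_R$, $R\in\mathbb N$, and of a $\|\cdot\|_2$-dense subset of $C_c^3$. For almost every $t$, the derivative $\frac d{dt}G_t[\varphi]$ exists for all $\varphi$ in this set. The derivatives $\frac d{dt}G_t[\chi_R]$ are nonnegative and decrease in $R$. Their integrals tend to zero, so they tend to zero for almost every $t$.

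At such a $t$, the generators $nG_{t,t+1/n}$ are tight. Their limit points agree on $C_c^3$, and hence on $C_b^3$ by (\ref{loc}). So they converge to a generator $g_t$ with $\|g_t\|_{-2}\le M$. Put $g_t=0$ on the exceptional set. For every $\varphi\in C_b^3$, the Lipschitz function $G_t[\varphi]$ then has derivative $g_t[\varphi]$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Propositions \ref{apr} and \ref{rows} and Lemma \ref{field} give (a)$\Rightarrow$(c). Theorem \ref{T1} gives (c)$\Rightarrow$(b), and the array $\cR_{(k-1)/n,k/n}$ gives (b)$\Rightarrow$(a).

For a constant field, (\ref{prod}) depends only on $t-s$, so every $e^G$ is infinitely divisible. Now let $\bG$ be a characteristic and $H_t=G_t^\circ$. Proposition \ref{constr}, applied to the constant field $H_{s,t}$, shows that $e^{H_{s,t}}$ satisfies (\ref{star}). By Lemma \ref{disc}, the convolution of the laws $e^{G_{(k-1)/n,k/n}}$, $k\le n$, tends to $\Exp(\bG)_{0,1}$. This gives (c)$\Rightarrow$(d). For (d)$\Rightarrow$(a), split each factor into roots of high order. These are close to $\delta_0$ by Lemma \ref{fac}(iii).

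For (iii), write $\cR_{s,t}=\Exp(\bG)_{s,t}$ and $u(t,x)=\cR_{t,1}[\phi(x+\cdot)]$. If $v\in C([0,1];C_b^3)$, then (\ref{first}) gives
\[
\cR_{s,t}[v(t,x+\cdot)]=v(t,x)+\int_s^tg_r[v(r,x+\cdot)]\,dr+o(t-s),
\]
uniformly in $s,t,x$. Use this on each interval of a partition, and let the mesh tend to zero. It follows that (\ref{super}) is equivalent to
\begin{equation}\label{dpp}
v(s,x)\ge\cR_{s,t}[v(t,x+\cdot)]\qquad(s\le t,\ x\in\R^d).
\end{equation}
Hence every regular supersolution dominates $u$.

Conversely, $u$ satisfies (\ref{dpp}) with equality, and $t\mapsto u(t,\cdot)$ is continuous in the supremum norm. Mollify $u$ in space at radius $\varepsilon$ and add $\varepsilon\|\phi\|_1$. The resulting function $v$ lies in $C([0,1];C_b^3)$ and satisfies (\ref{dpp}) by Fubini's theorem. Also $u\le v\le u+2\varepsilon\|\phi\|_1$. Therefore $u=u^\phi$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

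\subsection{Nonlinear Ornstein--Uhlenbeck laws}

Given a matrix $B$, laws $\cQ_n$ and integers $\ell_n\to\infty$, put $M_n=e^{-B/\ell_n}$ and
\[
\cQ_n^{(m)}=M_n^{m-1}\cQ_n*\dots*M_n\cQ_n*\cQ_n.
\]
For $B=0$ this is $\cQ_n^{*m}$, and $\cO_T(0,G)=e^{TG}$.

\begin{lemma}\label{cher}
\emph{(i)} If $\ell_n\Delta\cQ_n\to G$ and $m_n/\ell_n\to T$, then $\cQ_n^{(m_n)}\to\cO_T(B,G)$.

\noindent\emph{(ii)} Let $B$ be zero or admissible. If $\cQ_n\to\delta_0$ and $(\cQ_n^{(\ell_n)})$ is tight, then $(\ell_n\Delta\cQ_n)$ is tight.
\end{lemma}

\begin{proof}
(i) The laws $\cP_{nk}=M_n^{m_n-k}\cQ_n$ satisfy $\|\Delta\cP_{nk}\|_{-2}=O(1/\ell_n)$. By (\ref{cent}), with $k_n(t)=\lfloor m_nt\rfloor$,
\[
\Gamma_n(t)[\varphi]=\frac1{\ell_n}\sum_{k\le m_nt}G[\varphi\circ M_n^{m_n-k}]+o(1).
\]
The map $A\mapsto G[\varphi\circ A]$ is continuous by (\ref{loc}). So these Riemann sums converge to the characteristic that defines $\cO_T$, and Theorem \ref{T1}(ii) applies.

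(ii) The laws $M_n^j\cQ_n$, $0\le j<\ell_n$, form a null array. Its generators $\Gamma_n$ are tight by Proposition \ref{apr}. The matrices $M_n^j$ and their inverses are uniformly bounded. So there is $\lambda$ such that $\chi_{\lambda R}(x)\le\chi_R(M_n^jx-a)$ for $R\ge1$ and $|a|\le1$. This gives $\ell_n\cQ_n[\chi_{\lambda R}]\le\Gamma_n[\chi_R]$, which is the required tail bound.

Some term in row $n$ has $\kappa_{nk}=O(1/\ell_n)$. By (\ref{small}), we can therefore write $\cQ_n=\cQ_n'*\delta_{c_n}$ with $c_n\to0$ and $\|\Delta\cQ_n'\|_{-2}=O(1/\ell_n)$. Now (\ref{cent}) gives
\[
\beta(\Gamma_n)=\sum_{j<\ell_n}M_n^jc_n+O(1).
\]
The left side is bounded, and $\ell_n^{-1}\sum_{j<\ell_n}M_n^j$ tends to the invertible matrix $\int_0^1e^{-rB}dr$. Hence $c_n=O(1/\ell_n)$, and $\|\Delta\cQ_n\|_{-2}=O(1/\ell_n)$ by (\ref{block}).
\end{proof}

Taking $\ell_n=n$ and $\cQ_n=\cN(G/n)$ in (i) gives the identities
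\begin{equation}\label{cocycle}
\cO_{T+S}=e^{-SB}\cO_T*\cO_S,\qquad Ae^G=e^{AG}.
\end{equation}
By (\ref{first}), $\cO_T\to\delta_0$ as $T\to0$.

\medskip
\begin{proof}[Proof of Theorem \ref{T3}(i)]
For any sequence of characteristics $\bG^j$, the terminal laws are tight if and only if the generators $G_1^j$ are tight. To see this, use (\ref{inv}) to cut the $j$-th process into increments within $1/j$ of $\delta_0$, with $\|\Gamma_j-G_1^j\|_{-3}\le1/j$, and apply Theorem \ref{T2}(i). For $\cO_T$ the relevant generator is
\[
G^T[\varphi]=\int_0^TG[\varphi\circ e^{-rB}]\,dr.
\]
Condition (\ref{log}) is equivalent to $\int_1^\infty G[\chi_R]\,dR/R<\infty$.

If $\cO_T$ converges, then $G^n[\chi]$ is bounded in $n$. Since $\chi\circ e^{-rB}\ge\chi_{R}$ for $R=2e^{|B|r}$, (\ref{log}) follows. Conversely, assume (\ref{log}), and choose $c,\lambda>0$ with $|e^{-rB}|\le ce^{-2\lambda r}$. Apply (\ref{loc}) to $\varphi\circ e^{-rB}$ and the constant $\varphi(0)$, with $R=e^{\lambda r}$. For a constant $c'$, we get
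\[
\|e^{-rB}G\|_{-2}\le c'e^{-\lambda r}+2G[\chi_{e^{\lambda r}}].
\]
This is integrable in $r$. Hence $\{G^T:T\ge0\}$ is relatively compact, and $\{\cO_T:T\ge0\}$ is tight. Consequently $e^{-SB}\cO_T\to\delta_0$ as $S\to\infty$, uniformly in $T$. By (\ref{cocycle}), $\cO_T$ is Cauchy, and its limit satisfies $\cO_\infty=e^{-SB}\cO_\infty*\cO_S$. So the limit is $B$-self-decomposable.

Finally, let $\cW$ be $B$-self-decomposable, and write $\cW=e^{-B/n}\cW*\cQ_n$. By Lemma \ref{fac}(i) and (iv), $\cQ_n\to\delta_0$. With $\ell_n=n$, iteration gives
\[
\cW=e^{-mB/n}\cW*\cQ_n^{(m)}.
\]
Thus $(\cQ_n^{(n)})$ is tight. By Lemma \ref{cher}, $n\Delta\cQ_n$ has a limit point $G$, and $\cW=e^{-TB}\cW*\cO_T(B,G)$ for all $T$. Letting $T\to\infty$ gives $\cO_T(B,G)\to\cW$.
\end{proof}

\subsection{The decomposition into ordered factors}

For a full law $\cR$, define
\[
\bD(\cR)=\{A:\cR=A\cR*\cQ\text{ for some law }\cQ\},\qquad\bK(\cR)=\{A:A\cR\simeq\cR\}.
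\]

\begin{lemma}\label{semi}
\emph{(i)} $\bD(\cR)$ is a compact semigroup and $\bK(\cR)$ is a compact group. For $A\in\bD(\cR)$ we have $|\det A|\le1$, with equality if and only if $A\in\bK(\cR)$.

\noindent\emph{(ii)} Suppose that $M_j\in\bD(\cR)\setminus\bK(\cR)$ and $|\det M_j|\to1$. Then there is $B$ with $\tr B>0$ and $e^{-tB}\in\bD(\cR)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $\bD,\bK$ for the two sets.

(i) Substituting one decomposition into another shows that $\bD$ is a semigroup. It is bounded by Lemma \ref{fac}(v) and closed by Lemma \ref{fac}(i). Boundedness of powers gives $|\det A|\le1$. If $A\in\bK$, then $A$ is invertible by fullness and $A^{\pm1}\in\bD$, so $|\det A|=1$.

Conversely, let $A\in\bD$ and $|\det A|=1$. The powers of $A$ and their inverses are bounded, so $A^{n_j}\to I$ for some $n_j\to\infty$. Hence $A^{-1}\in\bD$. We then have $\cR=A\cR*\cQ$ and $A\cR=\cR*\cQ'$ for some laws $\cQ,\cQ'$. By Lemma \ref{fac}(iv) and (ii), $\cQ$ is a point mass.

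(ii) Replace $M_j$ by the element of $\bK M_j$ closest to $I$, and put $\varepsilon_j=|M_j-I|>0$. All limit points of the original sequence lie in $\bK$, so $\varepsilon_j\to0$. Along a subsequence, $(I-M_j)/\varepsilon_j\to B$. Then
\[
e^{-tB}=\lim_jM_j^{\lfloor t/\varepsilon_j\rfloor}\in\bD,
\]
so $\tr B\ge0$. If $\tr B=0$, then $e^{\varepsilon_jB}\in\bK$ by (i), while $e^{\varepsilon_jB}M_j=I+o(\varepsilon_j)$. This contradicts the choice of $M_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Assume (a). Let $\cR_n$ be the law of $A_nS_n+b_n$, and write $\bD=\bD(\cR)$ and $\bK=\bK(\cR)$.

\emph{Step 1: the normalizing matrices.} A limit of laws that are not full is not full. So the law of $S_l$ is full for some $l$. Since the array is null, $A_nS_l$ tends to zero in distribution. By Lemma \ref{fac}(v), $(A_n)$ is bounded, and fullness forces each limit point to be zero. Thus $A_n\to0$.

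For $n\ge l$ we have $\cR_n=A_nA_l^{-1}\cR_l*\cQ_{l,n}$, where $\cQ_{l,n}$ is a translate of the law of $A_n(S_n-S_l)$. By Lemma \ref{fac}(v) and (i), the matrices $A_nA_l^{-1}$ are bounded along any sequence $n\ge l\to\infty$, and their limit points lie in $\bD$. For $n=l+1$, the limit points of $\cQ_{l,n}$ are point masses. So the limit points of $A_{l+1}A_l^{-1}$ lie in $\bK$.

\emph{Step 2: intermediate determinants.} Let $J\in\bD$ be a nonzero projection, with range $V$. Then $J\cR$ is a full law on $V$. Let $\bD_V$ be its semigroup of operators on $V$. For $A\in\bD$ we have $AJ\in\bD$. Applying $J$ to $\cR=AJ\cR*\cQ$ shows that $JA|_V\in\bD_V$. Define, for every matrix $A$,
\[
f(A)=\max_{M\in\bD}\big|\det(JMA|_V)\big|.
\]
This function is continuous, $f(I)=1$, $f(0)=0$, and $f(UA)=f(A)$ for $U\in\bK$.

Fix $\lambda\in(0,1)$. For each $l$, let $n>l$ be the first index with $f(A_nA_l^{-1})\le\lambda$. Along a subsequence of $l$, Step 1 gives $A_{n-1}A_l^{-1}\to A\in\bD$ and $A_nA_{n-1}^{-1}\to U\in\bK$. Then $f(A)\ge\lambda\ge f(UA)=f(A)$. So $\bD_V$ contains an element with $|\det|=\lambda$. By Lemma \ref{semi}(ii), $\bD_V$ contains a semigroup $(e^{-tB})_{t\ge0}$ with $\tr B>0$.

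\emph{Step 3: splitting off the last factor.} The semigroup $e^{-tB}$ is bounded. Hence $V=V'\oplus W$ with both spaces invariant, where $B|_W$ is admissible and $B|_{V'}$ is semisimple with purely imaginary eigenvalues. Since $\tr B>0$, we have $W\ne\{0\}$. There are $t_j\to\infty$ such that $e^{-t_jB}$ tends to the projection $J'$ onto $V'$ along $W$. So $J'\in\bD_V$, that is,
\begin{equation}\label{split}
J\cR=J'J\cR*\cW
\end{equation}
for a law $\cW$ on $V$. Applying $J'$ and Lemma \ref{fac}(iv) gives $J'\cW=\delta_0$. Thus $\cW$ lives on $W$, and applying $I-J'$ gives $\cW=(I-J')J\cR$. Applying $I-J'$ to $J\cR=e^{-tB}J\cR*\cQ_t$ now shows that $\cW$ is $B|_W$-self-decomposable.

The map $J'J$ is a projection of $\R^d$ onto $V'$. It belongs to $\bD$, by (\ref{split}) and because $J\in\bD$. Start with $J=I$, and repeat Steps 2 and 3 with $J'J$ in place of $J$. The rank decreases each time, so we obtain (b) after at most $d$ repetitions.

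If $A_n=c_nI$ with $c_n>0$, Step 1 gives $c_n\to0$ and $c_{n+1}/c_n\to1$. Every $\lambda\in(0,1)$ is then a limit of ratios $c_n/c_l$ with $n\ge l\to\infty$. So $\lambda I\in\bD$, and $\cR$ is $I$-self-decomposable.

\emph{Step 4: the converse.} Assume (b). By part (i), $\cW_j=\cO^j_\infty$, where $\cO_T^j=\cO_T(B_j,G_j)$ for a generator $G_j$ on $W_j$. We run the $m$ processes at different speeds. Fix $0<\gamma_1<\dots<\gamma_m<1$, and put $\tau_j(n)=n^{\gamma_j}$. Let $(X_k)$ be independent, with
\[
X_k\text{ of law }\mathop{*}_{1\le j\le m}e^{\tau_j(k)B_j}\cO^j_{\tau_j(k)-\tau_j(k-1)},\qquad A_n=\bigoplus_je^{-\tau_j(n)B_j}.
\]
By (\ref{cocycle}), for $k<l\le n$ the $W_j$-component of $A_n(S_l-S_k)$ has the law
\begin{equation}\label{comp}
e^{-(\tau_j(n)-\tau_j(l))B_j}\cO^j_{\tau_j(l)-\tau_j(k)}.
\end{equation}
Take $k=l-1$. For large $l$, this is close to $\delta_0$ because $\tau_j(l)-\tau_j(l-1)\to0$. For bounded $l$, it tends to $\delta_0$ because the matrix tends to zero. So the array is null.

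Put $n_0=0$, $n_m=n$, and $n_j=n-\lfloor n^{1-(\gamma_j+\gamma_{j+1})/2}\rfloor$ for $0<j<m$. Then
\[
\tau_j(n)-\tau_j(n_j)\to0,\qquad\tau_j(n)-\tau_j(n_{j-1})\to\infty.
\]
Consider the block $A_n(S_{n_j}-S_{n_{j-1}})$. By (\ref{comp}), its $W_j$-component tends to $\cW_j$. For $i<j$, its $W_i$-component tends to zero, since the time parameter in (\ref{comp}) tends to zero. For $i>j$, that component also tends to zero, since the matrix in (\ref{comp}) does and the laws $\cO^i_T$ are tight. Thus the block converges to $\cW_j$. By (\ref{cont}), $A_nS_n$ converges to $\cW_1*\dots*\cW_m$. If $m=1$ and $B_1=I$, the $A_n$ are positive scalars.
\end{proof}

\subsection{The scaling property}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) We have seen that $e^G$ is infinitely divisible, and an infinitely divisible law is trivially a limit of convolution powers. If $\cQ_n^{*\ell_n}\to\cR$, then $\cQ_n\to\delta_0$ by Lemma \ref{fac}(iii). By Lemma \ref{cher} with $B=0$, the sequence $\ell_n\Delta\cQ_n$ is tight, and each of its limit points $G$ satisfies $e^G=\cR$.

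(ii) Let $\cQ_n$ be the law of $A_nX_1+b_n/n$, and suppose that $\cQ_n^{*n}\to\cR$. Let $G$ be a limit point of $n\Delta\cQ_n$. Fix $t>0$ and put $l=\lfloor nt\rfloor$. Along the subsequence, $\cQ_n^{*l}\to e^{tG}$. Also $\cQ_n^{*l}\simeq A_nA_l^{-1}\cQ_l^{*l}$. By Lemma \ref{fac}(v) and (i), there are $M_t$ and $c_t$ with
\[
M_t\cR=e^{tG}*\delta_{c_t}.
\]
The law $\cR$ is a factor of a convolution power of $e^{tG}$. So $e^{tG}$ is full by Lemma \ref{fac}(ii), and $M_t$ is invertible.

Next, $\bK(\cR)\subset\bK(\cR^{*m})=M_m\bK(\cR)M_m^{-1}$. These compact Lie groups have the same dimension and the same number of components, so they are equal. Consequently, two invertible affine images of $\cR$ with the same $m$-th convolution power are translates of each other, and hence are equal.

Apply this to $M_te^{G/m}$ and $e^{tG/m}*\delta_{c_t/m}$. It gives $e^{M_tG/m}=e^{(tG+D_{c_t})/m}$ for all $m$. By (\ref{first}), $M_tG=tG+D_{c_t}$. The pairs $(M,t)$ for which $MG-tG$ is a pure drift thus form a closed subgroup of $GL_d(\R)\times(0,\infty)$ that projects onto $(0,\infty)$. It is a Lie group with countably many components, so the differential of the projection is nonzero. It therefore contains a one-parameter subgroup $(t^B,t)$. This is (\ref{cov}).

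If $G'$ also satisfies (\ref{cov}), with any exponent, and $e^{G'}=\cR$, then $e^{G'/m}$ is an invertible affine image of $\cR$. Hence $e^{G'/m}=e^{G/m}$ for all $m$, and $G'=G$. In particular, the tight sequence $n\Delta\cQ_n$ has only one limit point, which proves (\ref{doa}).

Conversely, (\ref{doa}) implies convergence to $e^G$ by Lemma \ref{cher}(i). Finally, (\ref{cov}) gives $(e^G)^{*n}\simeq n^Be^G$. So an i.i.d. sequence with law $e^G$ has $e^G$ as its limit, with $A_n=n^{-B}$ and suitable $b_n$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Tightness and representation of generators}

\begin{proof}[Proof of Lemma \ref{gen}]
(i) The definition implies that $G[\varphi]\le G[\psi]$ whenever $\varphi-\varphi(0)\le\psi-\psi(0)$. By Taylor's formula,
\[
|\varphi-\varphi(0)-\langle D\varphi(0),h\rangle|\le C\|\varphi\|_2\,q.
\]
Since $G^\circ[h_i]=0$ and $0\le G^\circ[-h_i]\le\kappa(G)$, we get $G^\circ[\pm\varphi]\le C\kappa(G)\|\varphi\|_2$. This proves the first bound. For (\ref{loc}), split $w=\varphi-\psi$ as $(1-\chi_R)w+\chi_Rw$, and use $\pm\chi_Rw\le\|w\|_\infty\chi_R$.

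(ii) A supremum of the stated form is clearly a generator. Conversely, by the Hahn--Banach theorem, $G$ is the maximum of the linear functionals $L\le G$. Each such $L$ is a generator. By Courr\`ege's theorem \cite[Theorem 2.21]{BSW}, a linear functional on $C_c^\infty$ that satisfies the positive maximum principle at $0$ equals $L_\theta-c\delta_0$ for a triplet $\theta$ and some $c\ge0$. By (\ref{loc}), this identity extends to $C_b^3$. Since $L[1]=0$, we have $c=0$. The bounds follow from
\[
b=\beta(L),\qquad\tr\Sigma+\int q\,dF=L[q],\qquad\int\chi_R\,dF\le G[\chi_R].
\]

(iii) The norms $\|\chi_R\|_3$, $R\ge1$, are bounded. So a $\|\cdot\|_{-3}$-limit of generators is a generator, which proves completeness.

By the Arzel\`a--Ascoli theorem, the unit ball of $C_b^3$ is totally bounded for each seminorm $\|(1-\chi_R)\,\cdot\,\|_2$. Given a tight family and $\varepsilon>0$, (\ref{loc}) therefore provides finitely many functions $\psi_j$ with the following property. For each $\varphi$ in the unit ball, there is $j$ such that $|G[\varphi]-G[\psi_j]|\le\varepsilon$ for every $G$ in the family. Hence a tight family is totally bounded, and within it pointwise convergence implies convergence in norm.

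Suppose that $G_n$ converges pointwise to a generator. Then $\|G_n\|_{-2}$ is bounded by (i). Also $\sup_nG_n[\chi_R]\to0$, because each $G_n[\chi_R]$ decreases in $R$. So the sequence is tight and converges in norm. Applying this to convergent subsequences shows that a relatively compact family is tight.
\end{proof}

\subsection{Factors of a convolution}

\begin{proof}[Proof of Lemma \ref{fac}]
We use that $P*Q\in\cP*\cQ$ for all $P\in\cP$ and $Q\in\cQ$.

(i) This follows from $Q(|x|>2R)\le(P*Q)(|x|>R)+P(|x|>R)$ and the same inequality with $P$ and $Q$ exchanged.

(ii) If $P*Q=\delta_c$ for all such $P$ and $Q$, then each of them is a point mass and determines the other.

(iii) It suffices to show that $Q_n\to\delta_0$ for every choice $Q_n\in\cQ_n$. Let $f_n$ be the characteristic function of $Q_n$. By tightness, $|f_n^{\ell_n}-1|\le1/2$ on a fixed ball about $0$. The continuous logarithm $\ell_n\log f_n$ is bounded there. Thus $f_n\to1$ on this ball, and $Q_n\to\delta_0$.

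(iv) If $\cP*\cQ=\cP$, then $\cP*\cQ^{*n}=\cP$ for all $n$, and (i) and (iii) give $\cQ=\delta_0$. In the second statement, $(b_n)$ is bounded by (i). Two limit points $b,b'$ satisfy $\cP*\delta_{b-b'}=\cP$ with $\cP=\lim\cP_n$, so $b=b'$.

(v) Let $\cP=\lim\cP_n$. If $(A_n)$ is unbounded, we may assume that $|A_n|\to\infty$ and $A_n/|A_n|\to A\ne0$. The images of $A_n\cP_n*\cQ_n$ under $x\mapsto x/|A_n|$ tend to $\delta_0$. By (i), $A\cP*\cQ=\delta_0$ for some law $\cQ$. By (ii), $A\cP$ is a point mass, which contradicts fullness.
\end{proof}

\end{document}
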